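\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathscr C}
\newcommand{\EE}{\mathscr E}
\newcommand{\LL}{\mathscr L}
\newcommand{\ee}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\allowdisplaybreaks

\title{\bf Total Variation Estimates for the Euler Scheme of SDEs with Discontinuous Diffusion Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Euler--Maruyama scheme is shown to converge in total variation at a polynomial rate for uniformly elliptic SDEs on $\R^d$ whose diffusion matrix and drift are piecewise H\"older continuous, with jumps across finitely many $C^1$ hypersurfaces. The jumps may have any size, and the hypersurfaces may cross or touch in any way. For separated hypersurfaces and Lipschitz pieces, every order below $1/2$ is attained, and $1/2$ cannot be exceeded. When the hypersurfaces meet, the worst case order remains positive, but it can be arbitrarily small if the ellipticity ratio is large. As far as we know, for $d\ge2$ only weak convergence without a rate was available.
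\end{abstract}

\section{Introduction}

Fix $T>0$, let $b:\R^d\to\R^d$ and $\sigma:\R^d\to\R^d\otimes\R^d$ be bounded and measurable, and put $a:=\frac12\sigma\sigma^*$. For a $d$-dimensional Brownian motion $W$, we study the SDE
\begin{equation}\label{SDE}
\mathrm dX_t=b(X_t)\dd t+\sigma(X_t)\dd W_t,\qquad X_0=x,
\end{equation}
and its Euler scheme with step $h=T/n$,
$$\mathrm dX^{(n)}_t=b(X^{(n)}_{t_h})\dd t+\sigma(X^{(n)}_{t_h})\dd W_t,\qquad X^{(n)}_0=x,\quad t_h:=h\lfloor t/h\rfloor .$$
Writing $\LL_\xi$ for the law of $\xi$, we aim to bound
$$\Delta_n(x):=\big\|\LL_{X_T^{(n)}}-\LL_{X_T}\big\|_{var},\qquad \|\mu-\nu\|_{var}:=\sup_{|f|\le1}|\mu(f)-\nu(f)|.$$

For smooth elliptic coefficients the weak error has order $1$, see \cite{TT,BT}. H\"older coefficients are treated in \cite{MP,KM}, and measurable drifts with additive noise in \cite{BJ}. Much less is known when $a$ jumps, as it does for diffusions in composite media and for rank-based particle systems. Yan \cite{Yan} proved weak convergence, without a rate, when the solution is unique in law and the discontinuity set is negligible. For $d=1$, weak rates in the presence of one interface are given in \cite{MT,Fr}, with order $\frac12-$ in \cite{MT}, and a logarithmic strong rate is given in \cite{NT}. For divergence form operators with a smooth interface in $\R^d$, order $\frac12$ is obtained in \cite{EM} for a scheme which is corrected at the interface. To our knowledge, it has remained open whether the Euler scheme for \eqref{SDE} has a polynomial rate when $d\ge2$ and $a$ is discontinuous. This includes the piecewise constant matrices for which weak uniqueness was proved by Bass and Pardoux \cite{BP}.

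Some structure is needed, since weak uniqueness may fail for measurable uniformly elliptic $a$, see \cite{Na}. We work under the following assumption.

\begin{enumerate}
\item[$(A)$] There are constants $K,K_0\ge1$, $\beta\in(0,1]$ and functions $g_1,\dots,g_l\in C^1(\R^d)$ with the following properties.
\item[$(1)$] The gradients $\nabla g_i$ are uniformly continuous, $|\nabla g_i|\le1$, and $|g_i|+|\nabla g_i|\ge K_0^{-1}$.
\item[$(2)$] With $\iota(x):=(1_{\{g_i(x)>0\}})_{1\le i\le l}$, we have $a(x)=a_{\iota(x)}(x)$ and $b(x)=b_{\iota(x)}(x)$, where for all $\iota\in\{0,1\}^l$ and $x,y\in\R^d$,
\begin{gather*}
K^{-1}I_d\le a_\iota(x)\le KI_d,\qquad |b_\iota(x)|\le K_0,\\
\|a_\iota(x)-a_\iota(y)\|+|b_\iota(x)-b_\iota(y)|\le K_0|x-y|^\beta .
\end{gather*}
\end{enumerate}

We call the sets $\{g_i=0\}$ the interfaces. They are called \emph{separated} if $|g_i|+|g_j|\ge K_0^{-1}$ for $i\neq j$. By \emph{the data} we mean $d,T,K,K_0,\beta,l$ and a common modulus of continuity of the $\nabla g_i$.

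\begin{rem}
Any finite family of hyperplanes and boundaries of bounded $C^1$ domains is admissible. No transversality is required, so the pieces may have corners and cusps. In particular, $(A)$ holds for coefficients which are constant on the cells of a finite polyhedral partition. An example is the rank-based system
$$\mathrm dX^i_t=\sum_{k=1}^d1_{\{X^i_t\text{ has rank }k\}}\big(b_k\dd t+\sigma_k\dd W^i_t\big),\qquad 1\le i\le d,$$
with ties broken by index and arbitrary $b_k\in\R$, $\sigma_k>0$. Triple collisions are allowed, whereas the strong solutions in \cite{IKS} are constructed up to the first triple collision.
\end{rem}

We begin with an estimate for all processes which follow the coefficients away from the interfaces. Let
$$\delta(x):=\min_{1\le i\le l}|g_i(x)| .$$
For $\ee\in(0,1]$, let $\CC_\ee(x)$ be the class of processes $X_t=x+\int_0^tB_s\dd s+M_t$, on arbitrary filtered probability spaces, where $M$ is a continuous martingale with $M_0=0$ and $\langle M\rangle_t=2\int_0^tA_s\dd s$, and the progressive processes $A,B$ satisfy
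\begin{equation}\label{CL}
\begin{split}
&K^{-1}I_d\le A_t\le KI_d,\qquad |B_t|\le K_0,\\
&\|A_t-a(X_t)\|+|B_t-b(X_t)|\le K_0\ee^\beta\quad\text{whenever }\delta(X_t)>\ee .
\end{split}
\end{equation}
Let $a^\ee,b^\ee$ be the convolutions of $a,b$ with a standard mollifier supported in the ball of radius $\ee$, and let $P^\ee_t$ be the semigroup generated by
$$L^\ee:=\tr(a^\ee\nabla^2)+b^\ee\cdot\nabla .$$
Since $\iota(y)=\iota(x)$ for $|y-x|<\delta(x)$, the class $\CC_\ee(x)$ contains the $L^\ee$-diffusion started at $x$. It also contains every weak solution of \eqref{SDE}.

\begin{thm}\label{T1}
Assume $(A)$. There is $\alpha_*\in(0,1]$ depending only on $d$ and $K$ such that the following holds, and one may take $\alpha_*=1$ if the interfaces are separated. For any $\alpha\in(0,\alpha_*)$ there is $c>0$, depending only on $\alpha$ and the data, such that
\begin{equation}\label{E1}
\sup_{|f|\le1}\big|\E[P_h^\ee f(X_{T-h})]-P^\ee_Tf(x)\big|\le c\,\ee^{\alpha\wedge\beta}\log\frac Th
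\end{equation}
for all $\ee\in(0,1]$, $h\in(0,T/2]$, $x\in\R^d$ and $X\in\CC_\ee(x)$. Consequently,
\begin{equation}\label{E2}
\sup_{|f|\vee|\nabla f|\le1}\big|\E f(X_T)-P^\ee_Tf(x)\big|\le c\,\ee^{\alpha\wedge\beta}\log\frac2\ee .
\end{equation}
\end{thm}

The main result of the paper is the following application to the Euler scheme.

\begin{thm}\label{T2}
Assume $(A)$, and let $\alpha_*$ be as in Theorem \ref{T1}. Then \eqref{SDE} has a weak solution which is unique in law, and for any $0<\theta<\frac12(\alpha_*\wedge\beta)$ there is $c>0$, depending only on $\theta$ and the data, such that
\begin{equation}\label{E3}
\sup_{x\in\R^d}\Delta_n(x)\le c\,n^{-\theta},\qquad n\ge1 .
\end{equation}
In particular, if the interfaces are separated, then \eqref{E3} holds for every $\theta<\beta/2$.
\end{thm}

The order in \eqref{E3} depends neither on the number of interfaces nor on the angles between them. Our last result shows that the threshold $\frac12$ for separated interfaces and Lipschitz pieces is optimal, and that in general the dependence on $K$ cannot be removed.

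\begin{thm}\label{T3}
Let $b=0$.
\begin{enumerate}
\item[$(1)$] If $\sigma(x)=(1+1_{\{x_1>0\}})I_d$, then $\Delta_n(0)\ge cn^{-1/2}$ for some $c>0$ and all $n\ge1$.
\item[$(2)$] Let $d=2$. For any $\theta>0$ there are $K,l$ and $c>0$ with the following property. For every large $n$ there is a matrix field $a$ satisfying $(A)$, with constant $a_\iota$ and with affine $g_i$ of unit slope, for which $\Delta_n(0)\ge cn^{-\theta}$.
\end{enumerate}
\end{thm}

\begin{rem}
The field in Theorem \ref{T3}(2) depends on $n$, but its data do not. So this is a lower bound for the worst case error in a class on which \eqref{E3} is uniform. We do not identify the best order for given $d$ and $K$, and we do not reach the endpoint $\theta=\frac12$ for separated interfaces.
\end{rem}

As in \cite{TT}, we write the error as an integral of the Hessian of the backward solution along the approximating process. Where interfaces meet, both the Hessian and the occupation density may blow up, so the two have to be estimated together. For conical coefficients we show that the more often the process returns to the edge, the faster solutions flatten there. This step uses the Harnack inequality on spheres, an idea from the uniqueness proofs in \cite{BP,CEF,Kr92,Sa}. A compactness argument in the manner of Caffarelli \cite{Ca} then turns this gain into a contraction between two scales for all processes in $\CC_\ee$, and an induction on the number of nearby interfaces completes the proof.

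\section{Proof of Theorem \ref{T1}}

Unless stated otherwise, $c$ is a positive constant which depends only on $\alpha$ and the data and may change from line to line. We write $B(x,R)$ for open balls, $B_R:=B(0,R)$, and $\|\cdot\|_U$ for the supremum norm on $U$. The letter $\ell$ always denotes an affine function.

If $X\in\CC_\ee(x)$ and $\zeta$ is a finite stopping time, then conditionally on the past at time $\zeta$, the process $X_{\zeta+\cdot}$ has the law of a member of $\CC_\ee(X_\zeta)$. We use this without further mention. By the first line of \eqref{CL}, the exit time $\tau_R:=\inf\{t:|X_t-X_0|\ge R\}$ satisfies the standard bounds
\begin{equation}\label{EX}
\begin{split}
&\PP(\tau_R\le t)\le c\,\e^{-R^2/(ct)},\qquad R>0,\ t\in(0,T],\\
&c^{-1}R^2\le\E\tau_R\le cR^2,\quad \E\tau_R^2\le cR^4,\qquad 0<R\le2\sqrt T .
\end{split}
\end{equation}

A measurable field $\bar a$ with $K^{-1}I_d\le\bar a\le KI_d$ is called \emph{polyhedral} if it is constant on each component of the complement of finitely many hyperplanes. We will use three known results.

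\begin{enumerate}
\item[(F1)] For polyhedral $\bar a$, the martingale problem for $\tr(\bar a\nabla^2)$ is well-posed \cite{BP}. We call its solution $\bar X$ the $\bar a$-diffusion.
\item[(F2)] Solutions of linear, uniformly elliptic or parabolic equations in nondivergence form, with bounded drift and right hand side, satisfy interior H\"older estimates. Nonnegative solutions of the homogeneous equations satisfy the Harnack inequality. The constants do not depend on the continuity of the coefficients \cite{KS}. If the coefficients are invariant under translations in some direction of space or in time, then the derivative in that direction of a bounded solution of the homogeneous equation satisfies interior supremum and H\"older estimates of the same kind. This follows by applying the H\"older estimate repeatedly to difference quotients, see \cite[Section 5.3]{CC}.
\item[(F3)] If a smooth field $K^{-1}I_d\le\tilde a\le KI_d$ depends on one coordinate only, then bounded solutions of $\tr(\tilde a\nabla^2v)=0$ satisfy interior $W^{2,p}$ estimates for every $p\in(2,\infty)$, with constants depending only on $d,K,p$, see \cite{KK}.
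\end{enumerate}

We start by identifying the small scale limits of the processes in $\CC_\ee$. In the next lemma, and in the two arguments by contradiction which rely on it, the functions $g_i,a_\iota,b_\iota$ may depend on $n$ as long as the data are fixed.

\begin{lem}\label{L1}
Let $x_n\in\R^d$, $R_n\to0$ and $\ee_n/R_n\to0$. Along a subsequence, $a_\iota(x_n)\to\bar a_\iota$ for each $\iota$, and each $R_n^{-1}g_i(x_n+R_n\,\cdot)$ converges locally uniformly to a limit $\bar g_i$ which is either a nonconstant affine function or identically $\pm\infty$. Put $\bar a(y):=\bar a_{\bar\iota(y)}$, where $\bar\iota:=(1_{\{\bar g_i>0\}})_i$. Along this subsequence, if $y_n\to y$ and $X^n\in\CC_{\ee_n}(x_n+R_ny_n)$, then $R_n^{-1}(X^n_{R_n^2t}-x_n)$, $t\ge0$, converges in law to the $\bar a$-diffusion started at $y$.
\end{lem}

\begin{proof}
If $g_i(x_n)/R_n$ is bounded, then $g_i(x_n)\to0$, so $\liminf|\nabla g_i(x_n)|\ge K_0^{-1}$. The first assertion now follows from the uniform continuity of $\nabla g_i$.

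The rescaled processes are tight jointly with their quadratic variations, and their drifts tend to zero. Any limit $\bar X$ is a continuous martingale with $\langle\bar X\rangle_t=2\int_0^t\bar A_s\dd s$ and $K^{-1}I_d\le\bar A\le KI_d$. By \eqref{CL}, $\bar A_t=\bar a(\bar X_t)$ for almost every $t$ at which no $\bar g_i(\bar X_t)$ vanishes. By the occupation times formula and ellipticity, $\bar X$ spends no time on a hyperplane. Hence (F1) identifies its law.
\end{proof}

A continuous function $v$ on an open set $U$ is called $\bar a$-\emph{harmonic} if $v(y)=\E_yv(\bar X_{\tau})$ whenever $\tau$ is the exit time from a ball which contains $y$ and has closure in $U$. Then $v(\bar X)$ is a martingale up to the exit from any compact subset of $U$. By ellipticity, exit times from balls and annuli are almost surely continuous functionals of $\bar X$. So the probabilistic solution of a Dirichlet problem with continuous data in a ball or an annulus is $\bar a$-harmonic.

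The proof of Lemma \ref{L1} also shows that the diffusions generated by mollifications of $\bar a$ converge to $\bar X$. Thus an $\bar a$-harmonic function is, in each ball, the limit of the classical solutions of the mollified equations with the same boundary values. In particular, (F2) and (F3) apply to $\bar a$-harmonic functions.

The next lemma contains the basic gain.

\begin{lem}\label{L2}
Let $\Sigma$ be a proper affine subspace of $\R^d$, and let $\bar a$ be polyhedral with all its hyperplanes containing $\Sigma$. Let $\zeta$ be the first time at which $\dist(\bar X,\Sigma)\ge3$, and for $r\in(0,\frac18]$ put
$$G(r):=\sup_y\E_y\int_0^\zeta1_{\{\dist(\bar X_t,\Sigma)\le r\}}\dd t,\qquad
\omega(r):=\sup_{z,v}\inf_\ell\|v-\ell\|_{B(z,r)},$$
where $z\in\Sigma$ and $v$ is $\bar a$-harmonic in $B(z,\frac12)$ with $|v|\le1$. Then there are $\gamma\in(0,1)$ and $c>0$, depending only on $d,K$, such that
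\begin{equation}\label{GO}
G(r)\le cr,\qquad r^{-2}G(r)\,\omega(r)\le cr^\gamma .
\end{equation}
If $\Sigma$ is a hyperplane, then \eqref{GO} holds for every $\gamma<1$, with $c$ depending also on $\gamma$.
\end{lem}

\begin{proof}
All constants in this proof depend only on $d,K$, and on $\gamma$ in the case of a hyperplane. The first bound follows from Tanaka's formula and the occupation times formula for one coordinate normal to $\Sigma$. If $\Sigma$ is a hyperplane, then (F3) and the Sobolev embedding give $\omega(r)\le cr^{1+\gamma}$ for every $\gamma<1$, which proves the last assertion.

So let $\Sigma=\{0\}\times\R^{d-k}$ with $k\ge2$, and write $\bar X=(Y,Z)$. Up to a null set, $\bar a$ depends only on the first $k$ variables and is homogeneous of degree zero. Hence $Y$ is itself the diffusion of a polyhedral field on $\R^k$, and it is invariant under Brownian scaling. Define
$$N(r):=r^{-2}\sup_y\E_y\int_0^{\inf\{t:|Y_t|\ge1\}}1_{\{|Y_t|\le r\}}\dd t .$$
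Let $\omega_0(r)$ be the supremum of the oscillations on $B_r$ of functions $w\in C(\bar B_1)$ which are harmonic for $Y$ and have oscillation at most $1$. Linear functions show that $\omega_0(r)\ge r$.

(a) We claim that for some $\gamma_0>0$,
\begin{equation}\label{NO}
N(r)\,\omega_0(r)\le cr^{\gamma_0},\qquad r\in(0,\tfrac12].
\end{equation}
It suffices to consider small $r$. Let $w$ be as above with $w(0)=0$, and put $m(R):=\|w\|_{B_R}=\|w\|_{\partial B_R}$. Let $\tau$ be the exit time of $Y$ from $\{r<|y|<1\}$, and set
$$\phi(y):=\PP_y(|Y_\tau|=1),\qquad\chi(y):=\E_y\big[w(Y_\tau)1_{\{|Y_\tau|=1\}}\big].$$
In this annulus we have $\phi>0$, $|\chi|\le\phi$ and $|w-\chi|\le m(r)$.

Let $q^-_R$ and $q^+_R$ be the minimum and the maximum of $\chi/\phi$ on $\partial B_R$. Since $\chi$ and $\phi$ vanish on $\partial B_r$, we have $q^-_R\phi\le\chi\le q^+_R\phi$ on $\{r<|y|<R\}$. Spheres are connected because $k\ge2$. So for $4r\le R\le1$, the Harnack inequality on $\partial B_{R/2}$ for $\chi-q_R^-\phi$ and for $\phi$ gives a constant $c_1>1$ such that
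$$q^+_{R/2}-q^-_R\le c_1\big(q^-_{R/2}-q^-_R\big).$$
Hence $q^+_{R/2}-q^-_{R/2}\le(1-c_1^{-1})(q^+_R-q^-_R)$, and by iteration,
$$q^+_R-q^-_R\le cR^{\gamma_0},\qquad 2r\le R\le1 .$$

Let $2r\le R\le\frac12$ and $p_R:=\min_{\partial B_R}\phi$. Since $w(0)=0$ is an average of $w$ over $\partial B_R$, there is $y_0\in\partial B_R$ with $w(y_0)=0$, so that $|\chi(y_0)|\le m(r)$. For $y\in\partial B_R$, the Harnack inequality for $\phi$ yields
$$|\chi(y)|\le\phi(y)\Big(\frac{m(r)}{\phi(y_0)}+cR^{\gamma_0}\Big)\le c\,m(r)+cR^{\gamma_0}p_R .$$
Thus $m(R)\le c_2m(r)+cR^{\gamma_0}p_R$. By the H\"older estimate for $w$ in $B_R$, there is a constant $c_3\ge2$ such that $c_2m(r)\le\frac12m(R)$ for $R=c_3r$. With this choice,
$$m(r)\le m(R)\le cr^{\gamma_0}p_R .$$
On the other hand, from any point of $\partial B_R$ the process $Y$ leaves $B_1$ before hitting $\bar B_r$ with probability at least $p_R$, and a passage from $\bar B_r$ to $\partial B_R$ has mean duration at most $cr^2$. So $N(r)\le c/p_R$, and \eqref{NO} follows.

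(b) For $r,r'\le\frac12$, the time spent in $\bar B_{rr'}$ is accumulated during passages from $\bar B_{rr'}$ to $\partial B_r$. Each passage takes place in $\bar B_r$ and has mean duration at least $r^2/c$. So the mean number of passages before leaving $B_1$ is at most $cN(r)$. By scaling, each of them contributes at most $(rr')^2N(r')$ in mean. Therefore
\begin{equation}\label{SUB}
N(rr')\le c_4N(r)N(r').
\end{equation}
By \eqref{NO} we may fix $\vartheta\in(0,\frac12]$ such that $c_4N(\vartheta)\omega_0(\vartheta)\le\frac14$.

(c) Let $v$ be $\bar a$-harmonic in the ball of radius $\frac12$ about the origin of $\R^d$, with $|v|\le1$. By (F2), $|v(y,z)-v(y,0)|\le c|z|$ for $|y|,|z|\le\frac18$. For $R\le\frac18$, let $O(R)$ be the oscillation of $v(\cdot,0)$ on $\{|y|\le R\}$. Let $\tau$ be the first time at which $|Y|=R$, and $\tau'$ the first time at which $|Z|=\frac18$. For the process started at $(y,0)$ with $|y|\le R$, we have $\E|Z_{\tau\wedge\tau'}|^2\le c\,\E\tau\le cR^2$. Thus
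$$|v(y,0)-\E v(Y_\tau,0)|=|\E v(\bar X_{\tau\wedge\tau'})-\E v(Y_\tau,0)|\le c\,\E|Z_{\tau\wedge\tau'}|+2\PP(\tau'<\tau)\le cR .$$
The function $y\mapsto\E_y v(Y_\tau,0)$ is harmonic for $Y$ and has oscillation at most $O(R)$. By scaling, $O(\vartheta R)\le\omega_0(\vartheta)O(R)+cR$. Since $\vartheta\le\omega_0(\vartheta)$, iteration and translation along $\Sigma$ give
$$\omega(r_j)\le c(j+1)\,\omega_0(\vartheta)^j,\qquad r_j:=\vartheta^j/8,\ j\ge1 .$$
By scaling and \eqref{SUB},
$$r_j^{-2}G(r_j)=N(r_j/3)\le 24^2N(\vartheta^j)\le c\,(c_4N(\vartheta))^j.$$
The product of these two bounds is at most $c(j+1)4^{-j}\le c\,2^{-j}$. As $G$ and $\omega$ are increasing, this proves \eqref{GO}.
\end{proof}

From now on, let $\alpha_*:=1$ if the interfaces are separated, and $\alpha_*:=\gamma\wedge K^{-2}$ otherwise, where $\gamma=\gamma(d,K)$ is given by Lemma \ref{L2}. We fix
$$\alpha\in(0,\alpha_*),\qquad\alpha':=\tfrac12(\alpha+\alpha_*),\qquad\eta:=\tfrac12(1-\alpha').$$
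Next, we bound the probability of being near an interface at a fixed time.

\begin{lem}\label{L3}
For all $X\in\CC_\ee(x)$, $t\in[T/2,T]$ and $r\ge\ee$,
$$\E\,\e^{-\delta(X_t)/r}\le cr^\alpha .$$
\end{lem}

\begin{proof}
It suffices to prove this with $|g|$ in place of $\delta$, where $g$ is one of the $g_i$.

(a) Consider a limit from Lemma \ref{L1} in which $\bar g$ is affine, and put $M:=\bar g(\bar X)$ and $\nu:=|\nabla\bar g|\in[K_0^{-1},1]$. Then $\mathrm d\langle M\rangle_t=q_t\dd t$ with $2\nu^2/K\le q_t\le2K\nu^2$. For $\rho>0$, let
$$F(t,y):=s^{-1/(2K^2)}\e^{-y^2/(ks)},\qquad s:=1-t+\rho^2,\quad k:=4K\nu^2 .$$
We have
$$\partial_tF+\frac{q_t}2\partial_y^2F=\frac Fs\Big[\frac1{2K^2}-\frac{q_t}k+\frac{y^2}{ks}\Big(\frac{2q_t}k-1\Big)\Big]\le0 .$$
So $\E F(1,M_1)\le1$, which gives $\PP(|M_1|\le\rho)\le c\rho^{1/K^2}$.

If the interfaces are separated, all other $\bar g_j$ are infinite, so $q_t$ equals a constant $q_\pm$ when $\pm M_t>0$. By Tanaka's formula, $M^+/\sqrt{q_+}+M^-/\sqrt{q_-}$ is then a reflecting Brownian motion, and $\PP(|M_1|\le\rho)\le c\rho$. In both cases,
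$$\E\,\e^{-|M_1|/\rho}\le c\rho^{\alpha_*},\qquad\rho\in(0,1].$$

Choose $p>1$ with $\alpha_*(1-1/p)>\alpha$. For $\rho\le1/(2p)$ we also have
\begin{equation}\label{TAIL}
\E\,\e^{-|M_1|/\rho}\le\e^{-|M_0|/(2\rho)}+c\,\e^{-|M_0|^2/c}\le c\,\e^{-p|M_0|}.
\end{equation}
Taking the geometric mean of the two bounds with weights $1-1/p$ and $1/p$, we can fix $\rho\le1/(2p)$ such that, for every such limit,
\begin{equation}\label{LIM}
\E\,\e^{-|M_1|/\rho}\le\tfrac12\rho^\alpha\e^{-|M_0|}.
\end{equation}

(b) There is $\lambda\in(0,1)$ with $4\lambda^2\le T$ such that
\begin{equation}\label{ONE}
\E\,\e^{-|g(X_{R^2})|/(\rho R)}\le\rho^\alpha\e^{-|g(x)|/R},\qquad \ee/\lambda\le R\le\lambda,\ X\in\CC_\ee(x).
\end{equation}
Indeed, otherwise \eqref{ONE} fails along a sequence with $R_n\to0$ and $\ee_n/R_n\to0$. By \eqref{EX}, the bound \eqref{TAIL} also holds for $g(X^n_{R_n^2t})/R_n$ in place of $M_t$. Since $p>1$, it follows that $g(x_n)/R_n$ is bounded. Then Lemma \ref{L1} leads to a contradiction with \eqref{LIM}.

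(c) We may assume $r\le\lambda^2$. Let $R_j:=\rho^{-j}r/\lambda$, and let $m$ be the largest integer with $R_m\le\lambda$. Since $\sum_{j=1}^mR_j^2\le T/2$, we can apply \eqref{ONE} on consecutive time intervals of lengths $R_m^2,\dots,R_1^2$ ending at $t$. This gives
$$\E\,\e^{-|g(X_t)|/r}\le\E\,\e^{-|g(X_t)|/R_0}\le\rho^{\alpha m}\le cr^\alpha ,$$
as required.
\end{proof}

We now turn to the backward solution. Let $|f|\le1$, $u_t:=P_t^\ee f$ and $s\in(0,T]$. Since $\partial_tu=L^\ee u$ and $L^\ee$ does not depend on time, (F2) gives $\gamma_1\in(0,1)$ such that
\begin{equation}\label{UT}
\|\partial_tu_t\|_\infty+s^{\gamma_1/2}[\partial_tu_t]_{\gamma_1}\le cs^{-1},\qquad t\in[s,2s],
\end{equation}
where $[\,\cdot\,]_{\gamma_1}$ is the H\"older seminorm in space. We measure the second derivatives of $u$ at scale $R$ by
$$\EE(x,R):=\sup_{t\in[s,2s]}\inf_\ell\Big\{R^{-2}\|u_t-\ell\|_{B(x,R)}+\Big(\frac{\sqrt s}R\Big)^\eta\big(|\nabla\ell|+s^{-1}\big)\Big\}.$$
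The second term serves to absorb the drift and the time derivative. The dependence on $\ee,f,s$ is suppressed, and no constant below depends on them. From the definition,
\begin{equation}\label{MON}
\begin{split}
&\EE(y,r)\le(R/r)^2\EE(x,R)\quad\text{if }B(y,r)\subset B(x,R),\\
&\EE(x,R)\le2R^{-2}\quad\text{if }R\le\sqrt s .
\end{split}
\end{equation}

The interfaces near $x$ at scale $R$ are indexed by
$$I(x,R):=\{i:|g_i(x)|\le4R\}.$$
Given $X\in\CC_\ee(x)$, $R\le\sqrt s$ and $\rho\in(0,\frac12]$, we cut the path into steps of size $\rho R$:
$$\zeta_0:=0,\qquad\zeta_{j+1}:=\inf\{t\ge\zeta_j:|X_t-X_{\zeta_j}|\ge\rho R\},\qquad Y_j:=X_{\zeta_j}.$$
Let $J_0:=\{j:\zeta_j<\tau_R\}$. For $j\in J_0$ we have $I(Y_j,\rho R)\subset I(x,R)$, and we put
$$J:=\{j\in J_0:I(Y_j,\rho R)=I(x,R)\}.$$
Whether $j$ belongs to $J$ or to $J_0$ is known at time $\zeta_j$, and all steps in $J_0$ end before $\tau_{2R}$. So \eqref{EX} implies
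\begin{equation}\label{CNT}
\E\,\#J\le c(\rho R)^{-2}\,\E\sum_{j\in J}(\zeta_{j+1}-\zeta_j),\qquad\E\,\#J_0\le c\rho^{-2}.
\end{equation}

\begin{lem}\label{L4}
There is $\lambda\in(0,\frac12)$, depending only on $\alpha$ and the data, with the following property. If $\ee/\lambda\le R\le\lambda\sqrt s$, $I(x,R)\ne\emptyset$ and $X\in\CC_\ee(x)$, then for some $\rho\in[\lambda,\frac12]$,
\begin{equation}\label{CON}
\rho^2\,\E\sum_{j\in J}\EE(Y_j,2\rho R)\le\rho^{\alpha'}\EE(x,2R).
\end{equation}
\end{lem}

\begin{proof}
(a) Suppose not. Then there are $s_n,f_n,\ee_n,x_n,R_n,X^n$ with $n\ee_n\le R_n\le\sqrt{s_n}/n$ for which \eqref{CON} fails for all $\rho\in[\frac1n,\frac12]$. We pass to a subsequence as in Lemma \ref{L1} along which $I(x_n,R_n)=I$ is constant, and we use the rescaled variable $y=(x-x_n)/R_n$. If the interfaces are separated, then $\#I=1$. Put
\begin{gather*}
\Sigma:=\{y:\bar g_i(y)=0\text{ for all }i\in I\},\\
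U_\rho:=\{y\in\bar B_1:|\bar g_i(y)|\le5\rho\text{ for all }i\in I\}.
\end{gather*}
For fixed $\rho$ and large $n$, the rescaled points $Y_j$, $j\in J$, lie in $U_\rho$. If $\Sigma\cap\bar B_1=\emptyset$, then $U_\rho$ is empty for small $\rho$ and \eqref{CON} holds, a contradiction.

So $\Sigma$ is a proper affine subspace meeting $\bar B_1$. There is $m\ge1$, depending on the $\bar g_i$ but not on $\rho$, such that $\dist(\cdot,\Sigma)\le m\rho$ on $U_\rho$. Let $\rho$ be so small that $r:=(m+3)\rho\le\frac18$.

For $i\notin I$, the function $\bar g_i$ has no zero in $B_4$. Hence $\bar a$ agrees in $B_4$ with a polyhedral field whose hyperplanes contain $\Sigma$, and by localization the two diffusions agree in law until they leave $B_3$. Let $G$ and $\omega$ be associated with this field as in Lemma \ref{L2}.

(b) The rescaled steps with $j\in J$ take place in $\{\dist(\cdot,\Sigma)\le r\}$ before the exit from $B_2$. This set is closed, and by \eqref{EX} the rescaled exit times are uniformly integrable. So \eqref{CNT} and Lemma \ref{L1} give
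\begin{equation}\label{B1}
\limsup_{n\to\infty}\E\,\#J\le c\rho^{-2}G(r).
\end{equation}

(c) With $e_n:=\EE(x_n,2R_n)$, we claim that
\begin{equation}\label{B2}
\limsup_{n\to\infty}\ \sup_{y\in U_\rho}\ e_n^{-1}\EE(x_n+R_ny,2\rho R_n)\le2\rho^{-2}\omega(r)+2\rho^{-\eta}.
\end{equation}
Take any $y_n\in U_\rho$ and $t_n\in[s_n,2s_n]$. Choose $\ell_n$ for which the expression in the definition of $e_n$ at time $t_n$ is at most $2e_n$, and set
$$v_n(y):=\frac{(u_{t_n}-\ell_n)(x_n+R_ny)}{8R_n^2e_n}.$$
Then $|v_n|\le1$ on $B_2$. With the coefficients evaluated at $x_n+R_ny$, \eqref{UT} gives
$$\big|\tr(a^{\ee_n}\nabla^2v_n)+R_nb^{\ee_n}\cdot\nabla v_n\big|\le\frac{c(s_n^{-1}+|\nabla\ell_n|)}{e_n}\le c\Big(\frac{R_n}{\sqrt{s_n}}\Big)^\eta\to0 .$$
By (F2), every subsequence has a further subsequence along which $y_n$ converges and $v_n\to v$ locally uniformly in $B_2$. It\^o's formula and Lemma \ref{L1}, applied to the $L^{\ee_n}$-diffusions, show that $v$ is $\bar a$-harmonic.

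Let $z\in\Sigma$ be the point nearest to $\lim y_n$. Then $B(z,\frac12)\subset B_2$, and $B(y_n,2\rho)\subset B(z,r)$ for large $n$. Choose $\bar\ell$ with $\|v-\bar\ell\|_{B(z,r)}\le\omega(r)$. In the definition of $\EE(x_n+R_ny_n,2\rho R_n)$ at time $t_n$, use the affine function
$$\ell_n+8R_n^2e_n\,\bar\ell\big((\cdot-x_n)/R_n\big).$$
The first term is at most $2\rho^{-2}e_n(\omega(r)+o(1))$. The second is at most
$$\rho^{-\eta}\Big[2e_n+8R_ne_n|\nabla\bar\ell|\Big(\frac{\sqrt{s_n}}{2R_n}\Big)^\eta\Big]=\rho^{-\eta}e_n(2+o(1)).$$
This proves \eqref{B2}.

(d) By \eqref{B1} and \eqref{B2}, the left side of \eqref{CON} divided by $e_n$ has upper limit at most
$$c\big(\rho^{-2}G(r)\omega(r)+\rho^{-\eta}G(r)\big).$$
Since $\alpha'<\alpha_*$ and $\alpha'<1-\eta$, Lemma \ref{L2} shows that this is $o(\rho^{\alpha'})$ as $\rho\to0$. In the separated case we use here that $\Sigma$ is a hyperplane. So \eqref{CON} holds for some fixed small $\rho$ and all large $n$, which is a contradiction.
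\end{proof}

Iterating Lemma \ref{L4}, we obtain a joint estimate for the second derivatives and the occupation measure. For $\ee\le r\le\sqrt s$, let
$$\Phi_r(y):=1_{\{\delta(y)\le2r\}}\,\EE(y,r).$$

\begin{lem}\label{L5}
For all $\ee\le r\le\sqrt s$ and $X\in\CC_\ee(x)$,
$$\E\int_0^s\Phi_r(X_t)\dd t\le c\Big(\frac r{\sqrt s}\Big)^\alpha\e^{-\delta(x)/\sqrt s}.$$
\end{lem}

\begin{proof}
By \eqref{EX}, $X$ reaches $\{\delta\le2r\}$ before time $s$ with probability at most $c\,\e^{-\delta(x)/\sqrt s}$. Restarting at that moment, we see that it suffices to prove the bound without the exponential factor. Let $\lambda$ be as in Lemma \ref{L4}. If $r>\lambda\sqrt s$, then $\Phi_r\le c/s$ by \eqref{MON} and we are done. So let $r\le\lambda\sqrt s$.

For $0\le k\le l$, let $\Theta_k$ be the least constant such that
\begin{equation}\label{TH}
\E\int_0^{\tau_R}\Phi_r(X_t)\dd t\le\Theta_k\,(r/R)^\alpha R^2\EE(x,2R)
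\end{equation}
for all $R\in[r,\lambda\sqrt s]$, all $x$ with $\#I(x,R)\le k$ and all $X\in\CC_\ee(x)$. If $I(x,R)=\emptyset$, then $\Phi_r=0$ on $B(x,R)$. Thus $\Theta_0=0$. By \eqref{EX} and \eqref{MON}, the left side of \eqref{TH} is always at most $c(R/r)^2R^2\EE(x,2R)$. Hence $\Theta_k<\infty$, and for $R\le r/\lambda$ the bound \eqref{TH} holds with $c$ in place of $\Theta_k$.

Now let $R>r/\lambda$ and $1\le\#I(x,R)\le k$, and take $\rho$ from Lemma \ref{L4}. We apply \eqref{TH} at scale $\rho R\geq r$ to each step $j\in J_0$. The constant is $\Theta_k$ for $j\in J$, and $\Theta_{k-1}$ for $j\in J_0\setminus J$. For the former steps we use \eqref{CON}. For the latter we use \eqref{CNT} and the bound $\rho^2\EE(Y_j,2\rho R)\le\EE(x,2R)$ from \eqref{MON}. This yields
$$\E\int_0^{\tau_R}\Phi_r(X_t)\dd t\le\big(\rho^{\alpha'-\alpha}\Theta_k+c\rho^{-2-\alpha}\Theta_{k-1}\big)(r/R)^\alpha R^2\EE(x,2R).$$
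Since $\lambda\le\rho\le\frac12$, we conclude that
$$\Theta_k\le c+2^{\alpha-\alpha'}\Theta_k+c\,\Theta_{k-1}.$$
By induction, $\Theta_l\le c$.

Finally, cut the path into steps of size $R=\lambda\sqrt s$. By \eqref{TH} and \eqref{MON}, each step contributes at most $c(r/\sqrt s)^\alpha$ in conditional mean. By \eqref{EX}, each step lasts at least $s/c$ with conditional probability at least $\frac12$. So the mean number of steps which begin before time $s$ is at most $c$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(a) Let $D_s(y):=\sup_{t\in[s,2s]}(\|\nabla^2u_t\|+|\nabla u_t|)(y)$. We first show that
\begin{equation}\label{SCH}
D_s(y)\le c\,\EE(y,r)\qquad\text{if }0<r\le\sqrt s\wedge(\ee\vee\delta(y)).
\end{equation}
If $r\le2\ee$, then $a^\ee$ and $b^\ee$ have Lipschitz constants at most $c/r$. If $r>2\ee$, then $B(y,\frac r4+\ee)$ meets no interface, so $a^\ee$ and $b^\ee$ are $\beta$-H\"older on $B(y,\frac r4)$ with constant $K_0$. In both cases the coefficients have bounded H\"older norms after rescaling $B(y,\frac r4)$ to the unit ball. Since
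$$L^\ee(u_t-\ell)=\partial_tu_t-b^\ee\cdot\nabla\ell,$$
the interior Schauder estimate \cite[Theorem 6.2]{GT} and \eqref{UT} give, for every $\ell$,
$$\|\nabla^2u_t(y)\|+r^{-1}|\nabla u_t(y)-\nabla\ell|\le c\big(r^{-2}\|u_t-\ell\|_{B(y,r)}+s^{-1}+|\nabla\ell|\big).$$
This implies \eqref{SCH}.

(b) By It\^o's formula,
\begin{align*}
&\E u_h(X_{T-h})-u_T(x)\\
&=\E\int_0^{T-h}\Big\{\tr\big[(A_t-a^\ee(X_t))\nabla^2u_{T-t}(X_t)\big]+(B_t-b^\ee(X_t))\cdot\nabla u_{T-t}(X_t)\Big\}\dd t .
\end{align*}
The interval $[0,T-h]$ is covered by at most $c\log(T/h)$ intervals $[T-2s,T-s]$ with $s=2^{-j}T$, $j\ge1$. In view of \eqref{CL}, \eqref{E1} will follow once we prove that for each such $s$,
\begin{equation}\label{WIN}
V_s:=\E\int_{T-2s}^{T-s}\big(\ee^\beta+1_{\{\delta(X_t)\le\ee\}}\big)D_s(X_t)\dd t\le c(\ee^\beta+\ee^\alpha).
\end{equation}
Note that
\begin{equation}\label{AC}
\E\,\e^{-\delta(X_t)/r}\le cr^\alpha,\qquad t\in[T-2s,T-s],\ r\ge\ee\vee\sqrt s .
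\end{equation}
This is Lemma \ref{L3} if $s\le T/4$, and it is trivial if $s=T/2$.

If $\sqrt s\le\ee$, then $D_s\le c/s$ by \eqref{SCH} and \eqref{MON}, so \eqref{WIN} follows from \eqref{AC} with $r=\ee$.

Let $\sqrt s>\ee$, and consider the radii $r_i:=2^i\ee\le\sqrt s$, $i\ge0$. If $\delta(y)\le2r_i$ for one of them, we apply \eqref{SCH} with the smallest such $r_i$. Otherwise $\delta(y)>\sqrt s$, and we apply it with $r=\sqrt s$. Hence
$$D_s\le\frac cs+c\sum_i\Phi_{r_i},\qquad1_{\{\delta\le\ee\}}D_s\le c\,\Phi_\ee .$$
Using Lemma \ref{L5} from time $T-2s$, and then \eqref{AC} with $r=\sqrt s$, we obtain
$$V_s\le c\,\ee^\beta\Big(1+\sum_i\Big(\frac{r_i}{\sqrt s}\Big)^\alpha\Big)+c\Big(\frac\ee{\sqrt s}\Big)^\alpha\E\,\e^{-\delta(X_{T-2s})/\sqrt s}\le c(\ee^\beta+\ee^\alpha).$$
So \eqref{WIN} and \eqref{E1} hold.

(c) If also $|\nabla f|\le1$, then $|\E f(X_T)-\E P^\ee_hf(X_{T-h})|\le c\sqrt h$. Thus \eqref{E1} with $h=T\ee^2/2$ gives \eqref{E2}.
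\end{proof}

\section{Proof of Theorem \ref{T2}}

Since the condition on $\theta$ is strict, we may assume $\beta<1$ and choose $\alpha<\alpha_*$ with $2\theta<\alpha\wedge\beta$. As $\Delta_n\le2$, it suffices to consider large $n$. Let
$$\ee:=\frac{\log n}{\sqrt n},\qquad m\in\{n,2n\},\qquad h:=T/m .$$

(a) Let $\zeta:=T\wedge\inf\{t:|X^{(m)}_t-X^{(m)}_{t_h}|>\ee\}$. Let $\tilde X$ coincide with $X^{(m)}$ up to time $\zeta$ and evolve as the $L^\ee$-diffusion afterwards. If $t<\zeta$ and $\delta(X^{(m)}_t)>\ee$, then $\iota(X^{(m)}_{t_h})=\iota(X^{(m)}_t)$. Hence $\tilde X\in\CC_\ee(x)$. Moreover,
\begin{equation}\label{ZE}
\PP(\zeta<T)\le cm\,\e^{-\ee^2/(ch)}\le cn^{-1}.
\end{equation}

(b) Let $Q_h(y,\cdot):=N(y+hb(y),2ha(y))$ be the kernel of one Euler step. We claim that
\begin{equation}\label{LAST}
\|Q_h(y,\cdot)-P^\ee_h(y,\cdot)\|_{var}\le c\,\ee^\beta+2\cdot1_{\{\delta(y)\le2\ee\}} .
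\end{equation}
Let $\delta(y)>2\ee$. On $B(y,\ee)$, the pair $(a^\ee,b^\ee)$ agrees with the mollification $(\tilde a,\tilde b)$ of $(a_{\iota(y)},b_{\iota(y)})$, which is $\beta$-H\"older on $\R^d$ with constant $K_0$. The two diffusions started at $y$ agree until they leave this ball, and this happens before time $h$ with probability at most $c/n$.

By the parametrix expansion \cite[Chapters 1 and 9]{Fri}, the transition density $\tilde p$ of the $(\tilde a,\tilde b)$-diffusion satisfies
$$\big|\tilde p_h(y,z)-\varphi_{2h\tilde a(z)}(z-y)\big|\le ch^{(\beta-d)/2}\e^{-|z-y|^2/(ch)},$$
where $\varphi_C$ is the centered Gaussian density with covariance $C$. By H\"older continuity, the same bound holds with $\tilde a(y)$ in place of $\tilde a(z)$. Finally,
$$\|N(y,2h\tilde a(y))-Q_h(y,\cdot)\|_{var}\le c(\ee^\beta+\sqrt h).$$
Since $\sqrt h\le c\,\ee$, these bounds prove \eqref{LAST}.

(c) The law of $X_T^{(m)}$ is that of $X^{(m)}_{T-h}$ followed by $Q_h$. We use \eqref{ZE} and \eqref{LAST}, and then apply Lemma \ref{L3} and \eqref{E1} to $\tilde X$. This gives
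\begin{equation}\label{MID}
\big\|\LL_{X_T^{(m)}}-P^\ee_T(x,\cdot)\big\|_{var}\le c\,\ee^{\alpha\wedge\beta}\log n\le cn^{-\theta},\qquad m\in\{n,2n\}.
\end{equation}
In particular,
\begin{equation}\label{CAU}
\big\|\LL_{X_T^{(n)}}-\LL_{X_T^{(2n)}}\big\|_{var}\le cn^{-\theta}.
\end{equation}

A weak solution $X$ of \eqref{SDE} exists by \cite[Section 2.6]{Kr80}, and any weak solution belongs to $\CC_\ee(x)$ for all $\ee$. So \eqref{E2} and \eqref{MID} imply that $\LL_{X_T^{(n)}}\to\LL_{X_T}$ weakly. Thus $\LL_{X_T}$ is the same for all weak solutions. Since $x$ and $T$ are arbitrary, uniqueness in law follows, see \cite[Section 6.2]{SV}. Summing \eqref{CAU} along $n,2n,4n,\dots$ and using the weak lower semicontinuity of the variation norm, we obtain \eqref{E3}. \qed

\section{Proof of Theorem \ref{T3}}

In this section the constants may depend on the example, but not on $n$ or $r$.

(a) We first prove (1). By projection to the first coordinate we may assume $d=1$. Then $X$ is an oscillating Brownian motion started at $0$. By \cite{KW}, $X_T$ has density $\frac43\varphi_T(y)$ for $y<0$ and $\frac13\varphi_T(y/2)$ for $y>0$. For $\kappa\in(0,1]$, let
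$$f:=1_{(-\kappa\sqrt h,0)}-1_{(0,\kappa\sqrt h)} .$$
Then $\E f(X_T)\ge c_1\kappa\sqrt h$, where $c_1>0$ depends only on $T$.

Since $\sigma\ge1$, $X_T^{(n)}$ has the law of $\sqrt h(Y+\xi)$, where $\xi$ is standard normal and independent of $Y$. For every $y\in\R$,
$$\big|\E f(\sqrt h(y+\xi))\big|\le\kappa^2\sup_{|t|\le1}|\varphi_1'(t-y)|\le c\kappa^2\,\PP(|y+\xi|\le2),$$
with an absolute constant $c$. Therefore
$$|\E f(X_T^{(n)})|\le c\kappa^2\,\PP\big(|X_T^{(n)}|\le2\sqrt h\big)\le c_2\kappa^2\big(\sqrt h+\Delta_n(0)\big),$$
so that $\Delta_n(0)\ge c_1\kappa\sqrt h-c_2\kappa^2(\sqrt h+\Delta_n(0))$. Choosing $\kappa$ small proves (1).

(b) For (2), we construct two fields which the diffusion can distinguish but the scheme cannot. We start from a piecewise constant version of the radial example of Gilbarg and Serrin \cite{GS}.

Let $\kappa:=(\theta\wedge1)/24$. Divide $\R^2$ into $4m$ equal sectors by $2m$ lines through the origin, two of which are the axes. On the sector with unit bisector $e_j$, let
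$$a:=e_j\otimes e_j+\kappa\,e_j^\perp\otimes e_j^\perp .$$
This field is symmetric under reflection in both axes. As $m\to\infty$, its entries $(a_{11},a_{12},a_{22})$ in the radial--angular frame converge uniformly to $(1,0,\kappa)$.

Let $\vartheta$ be the polar angle. The function $\psi(x)=|x|^pF(\vartheta)$ satisfies $\tr(a\nabla^2\psi)=0$ almost everywhere if
$$a_{22}(F''+pF)+2(p-1)a_{12}F'+p(p-1)a_{11}F=0 .$$
Let $F_p$ be the solution with $F_p(0)=0$ and $F_p'(0)=1$. Then $F_1=\sin$, so $F_1(\pi/2)>0$. For $p=1+4\kappa$, the equation tends to $F''+5pF=0$ as $m\to\infty$. Since $2<\sqrt{5p}<4$, we get $F_p(\pi/2)<0$ for large $m$. Fix such an $m$, so large that also
\begin{equation}\label{RAD}
a_{22}\le2\kappa\,a_{11}.
\end{equation}

By continuity, $F_p(\pi/2)=0$ for some $p\in(1,1+4\kappa)$. We extend the corresponding $\psi$ from the first quadrant by odd reflections. Then $\psi\in C^1(\R^2)$, and almost everywhere $\tr(a\nabla^2\psi)=0$ and $\|\nabla^2\psi(x)\|\le c|x|^{p-2}$. In particular $\psi\in W^{2,2}_{loc}$. Since $\psi$ is not affine, its Hessian is nonzero, and hence indefinite, at some interior point of a sector. By homogeneity, there are a unit vector $e$ and an open square $S$, whose closure lies in $B_1$ and in an open sector, such that $\partial_e^2\psi\ge c>0$ on $S$.

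For $r\in(0,1)$, put
$$a^{[r]}:=a+1_{rS}\,e\otimes e .$$
Both $a$ and $a^{[r]}$ satisfy $(A)$ with constant pieces, $K=1/\kappa$ and $l=2m+4$ lines. Let $X$ and $X^{[r]}$ be the corresponding diffusions started at $0$.

(c) Let $q:=1-2\kappa$. By \eqref{RAD},
$$\tr(a\nabla^2|x|^q)=q|x|^{q-2}(a_{22}-2\kappa a_{11})\le0 .$$
Take a smooth function $\chi$ equal to $|x|^q$ outside $B_1$. Let $x_0$ be the center of $S$, and let $w(x):=(9-|x-x_0|^2)_+^k$. For large $k$, $\tr(a\nabla^2w)$ is nonnegative outside $S$ and bounded below by a positive constant on $B_1\setminus S$. So for large $C$, the function $\phi:=\chi-Cw$ satisfies $\tr(a\nabla^2\phi)\le0$ almost everywhere outside $S$. Hence $\phi_r:=r^q\phi(\cdot/r)$ satisfies
$$\tr(a^{[r]}\nabla^2\phi_r)\le cr^{q-2}1_{rS}\quad\text{a.e.},\qquad\big|\phi_r(x)-|x|^q\big|\le cr^q .$$
Uniformly in $r$, the second moment of $X^{[r]}_T$ is bounded below and its fourth moment is bounded above. So $\E|X_T^{[r]}|^q$ is bounded below, and for small $r$, It\^o's formula for $\phi_r$ gives
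$$\E\int_0^T1_{rS}(X^{[r]}_t)\dd t\ge cr^{2-q}.$$

By the It\^o--Krylov formula for $W^{2,2}_{loc}$ functions \cite[Section 2.10]{Kr80}, we have $\E\psi(X_T)=0$, while
$$\E\psi(X^{[r]}_T)=\E\int_0^T(1_{rS}\,\partial_e^2\psi)(X^{[r]}_t)\dd t\ge cr^{p-q}\ge cr^{6\kappa}.$$
The second moments of $\psi(X_T)$ and $\psi(X_T^{[r]})$ are bounded, so the Cauchy--Schwarz inequality yields
\begin{equation}\label{FAR}
\big\|\LL_{X_T}-\LL_{X^{[r]}_T}\big\|_{var}\ge cr^{12\kappa}.
\end{equation}

(d) Drive the two Euler schemes, with noise coefficients $\sqrt{2a}$ and $\sqrt{2a^{[r]}}$, by the same Brownian motion. They coincide until they lie in $rS$ at a grid time. We have $0\notin rS$, and each step has a conditional density bounded by $cn$. So the laws of the two schemes at time $T$ are at variation distance at most $cn^2r^2$.

Take $r=n^{-2}$. By \eqref{FAR} and the triangle inequality, the errors $\Delta_n(0)$ for $a$ and for $a^{[r]}$ add up to at least $c_1n^{-24\kappa}-c_2n^{-2}$, for some constants $c_1,c_2>0$. Since $24\kappa=\theta\wedge1$, for large $n$ one of them is at least $cn^{-\theta}$. This proves (2). \qed

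\end{document}
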